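\documentclass[a4paper,11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{openproblem}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\R}{\mathcal R}
\newcommand{\Mn}{{\rm M}_n(\mathbb C)}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title[A Gaussian proof of Ulam stability]{A Gaussian proof that the hyperfinite \texorpdfstring{II$_1$}{II1}-factor is Ulam stable}
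\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alekseev and Thom that the hyperfinite $\mathrm{II}_1$-factor is Ulam stable in the trace norm. The proof also yields the optimal rate: a map between operator-norm unit balls that satisfies the axioms of a unital $*$-homomorphism up to $\eps$ lies within $O(\eps)$ of a normal $*$-homomorphism into an amplification of the target by $1+O(\eps^2)$. For matrix algebras, we evaluate the map on a Gaussian matrix and read off the homomorphism from the linear part of the result. No stability theorem for groups and no representation theory is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A question going back to Ulam \cite[Chapter VI]{Ulam} is whether a map that nearly respects an algebraic structure must be near one that respects it exactly. We consider this question for maps between the operator-norm unit balls of tracial von Neumann algebras, with all errors measured uniformly in the trace norm, see Definition~\ref{def:approx}. Such maps need not be linear, or even measurable.

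Let $\R$ denote the hyperfinite II$_1$-factor. Alekseev and Thom \cite[Theorem 4.5]{AT} proved that an $\eps$-unital $L^2$-$\eps$-$*$-homomorphism from $\R$ to a II$_1$-factor $M$ is uniformly close to a $*$-homomorphism $\R\to M^t$, for some $t$ near $1$. They record the bounds $O(\eps^{1/48})$ for the distance and $O(\eps^{1/24})$ for $|t-1|$. Our main result (Theorem A, made precise in Theorem~\ref{thm:R}) is the same statement with a much shorter proof, and with the bounds $O(\eps)$ and $O(\eps^2)$.

The difficulty lies in the case of matrix algebras, where the estimates must not depend on the size (Theorem B, made precise in Theorem~\ref{thm:matrix}). The argument in \cite{AT}, which is the only earlier one we know of, first shows that the trace is almost preserved. It then corrects the map on ${\rm U}(n)$ by a compact-group version of the stability theorem of \cite{dCOT}, and finds the standard representation inside the corrected map by means of highest weights, a gap for Casimir eigenvalues and the heat kernel. We replace these steps by one formula. Let $f$ be a homogeneous extension of the given map, let $G=n^{-1/2}(g_{ij})$ be a complex Gaussian matrix, and form the column
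\[
   V=\bigl(\bbE[\,\overline{g_{ij}}\,f(G)]\bigr)_{i,j}\in M^{n^2}.
\]
Almost additivity forces $f(G)$ to be close to its linear part, whose coefficients are the entries of $V$. Almost multiplicativity and the unitary invariance of $G$ then give $(1\otimes u)V\approx Vf(u)$ for every unitary $u$, and an averaging argument gives $V^*V\approx1$. So the representation we obtain is a multiple of the standard one by construction.

As an application, we include a short derivation of the result of \cite{AT} that $\R$ is isolated among II$_1$-factors, see Theorem~\ref{thm:isolated}.

\medskip

Several ingredients come from earlier work. Correcting an approximate representation by averaging goes back at least to Kazhdan \cite{Kazhdan}. In the trace norm it was carried out by Gowers and Hatami \cite{GH} and by De Chiffre, Ozawa and Thom \cite{dCOT}, and we use the invariance of the Gaussian measure in the way they use an invariant mean. The Gaussian linearity test, Lemma~\ref{lem:test}, is also a known device. Such analogues of the Blum--Luby--Rubinfeld test \cite{BLR} were developed by Khot and Moshkovitz \cite{KM}, and Nishikawa \cite{Nishikawa} recently applied the same idea to Roe algebras. What is new here is the use of this test to build an intertwiner.

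To go from matrices to $\R$ we follow the scheme of \cite[Section 4]{AT}: take a weak limit of completely positive maps, dilate it, and average a projection as in Christensen \cite{Christensen}. We do this on a dense subalgebra and deduce continuity in the trace norm afterwards, which makes a separate trace estimate unnecessary. For the parallel theory in the operator norm see \cite{MV,AFT}, and for an application of Theorem B to reduced products see \cite{DBT}.

\medskip

Section~\ref{sec:prelim} fixes notation and proves three standard lemmas. Matrix algebras are treated in Section~\ref{sec:matrix} and the hyperfinite factor in Section~\ref{sec:R}. Up to that point we use only the Hermite expansion and textbook facts on operator algebras. Section~\ref{sec:isolated} contains the application, and Section~\ref{sec:open} a question that the method leaves open.

\section{Preliminaries}\label{sec:prelim}

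\subsection{Definitions and notation}

A tracial von Neumann algebra $(M,\tau)$ carries a faithful normal tracial state. Its operator-norm unit ball is $M_{\le1}$, and $\|x\|_2=\tau(x^*x)^{1/2}$. Throughout, $0<\eps\le1$. The terminology is that of \cite{AT}.

\begin{definition}\label{def:approx}
Let $N$ and $M$ be tracial von Neumann algebras. A map $\varphi\colon N_{\le1}\to M_{\le1}$ is an \emph{$\eps$-unital $L^2$-$\eps$-$*$-homomorphism} if each of
\begin{gather*}
 \varphi(x+y)-\varphi(x)-\varphi(y),\qquad
 \varphi(\lambda x)-\lambda\varphi(x),\\
 \varphi(xy)-\varphi(x)\varphi(y),\qquad
 \varphi(x^*)-\varphi(x)^*,\qquad \varphi(1)-1
\end{gather*}
has $2$-norm at most $\eps$. Here $x,y\in N_{\le1}$ and $|\lambda|\le1$, and in the first expression $x+y\in N_{\le1}$.
\end{definition}

One may impose $x+y\in N_{\le1}$ in the third expression as well. Passing to $x/2$ and $y/2$ shows that this only changes $\eps$ by an absolute factor.

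A \emph{semifinite amplification} of $M$ is a corner $P$ of some $M\overline\otimes B(H)$ that contains $p=1\otimes e_{11}$. It has the canonical trace $\Tr$, with $\Tr(p)=1$, and the associated $2$-norm. We always identify $M$ with $pPp$. If $M$ is a II$_1$-factor and $q\in P$ is a projection of trace $t\in(0,\infty)$, then $qPq\cong M^t$. Distances between elements of $M$ and of $M^t$ are measured in $P$.

\begin{definition}
A tracial von Neumann algebra $N$ is \emph{Ulam stable} if for each $\eta>0$ there is $\eps>0$ with the following property. Every $\eps$-unital $L^2$-$\eps$-$*$-homomorphism from $N$ to a II$_1$-factor $M$ is within $\eta$, uniformly on $N_{\le1}$, of a unital normal $*$-homomorphism $N\to M^t$ with $|t-1|<\eta$.
\end{definition}

We shall prove quantitative forms of the following two results of \cite{AT}.

\begin{theorema}
The factor $\R$ is Ulam stable.
\end{theorema}

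\begin{theoremb}
The algebras $\Mn$ are Ulam stable, with $\eps$ independent of $n$.
\end{theoremb}

The letter $C$ denotes an absolute constant, which may change from line to line. We write
\[
   a\approx b\quad\text{if}\quad\|a-b\|_2\le C\eps .
\]
For random elements, $a\approx b$ means $(\bbE\|a-b\|_2^2)^{1/2}\le C\eps$. The relation is preserved under multiplication by contractions, and we only use it in chains of bounded length.

Let $\varphi$ be as in Definition~\ref{def:approx}. Almost homogeneity gives $\|\varphi(z)\|_2\le\|z\|+\eps$. Hence, by almost additivity,
\begin{equation}\label{eq:normcont}
   \|\varphi(x)-\varphi(y)\|_2\le3\eps
   \qquad(x,y\in N_{\le1},\ \|x-y\|\le\eps).
\end{equation}

The following averaging lemma goes back to \cite{Christensen}; see also \cite[Lemma 4.3]{AT}. We include the proof.

\begin{lemma}\label{lem:average}
Let $P$ be a semifinite amplification of $M$, and let $\mathcal G$ be a group of unitaries of $P$ with $\|(1-p)up\|_2\le\delta$ for all $u\in\mathcal G$. Then some projection $q\in P$ commutes with $\mathcal G$ and satisfies
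\[
   \|q-p\|_2\le10\delta,\qquad|\Tr(q)-1|\le100\delta^2 .
\]
\end{lemma}

\begin{proof}
Since $up-pu=(1-p)up-pu(1-p)$, we have $\|upu^*-p\|_2\le2\delta$. Let $a$ be the element of least norm in the $L^2$-closed convex hull of $\{upu^*:u\in\mathcal G\}$. It is a positive contraction in $P$ with $\|a-p\|_2\le2\delta$, and it commutes with $\mathcal G$ by uniqueness. Put $q=1_{[1/2,1]}(a)$. Then
\[
   |q-a|\le2(a-a^2)=2(a-p)(1-a)+2p(p-a),
\]
so $\|q-a\|_2\le8\delta$. Finally, $\Tr(q)-1$ is the difference of the nonnegative numbers $\Tr(q(1-p))$ and $\Tr(p(1-q))$, whose sum is $\|q-p\|_2^2$.
\end{proof}

\subsection{Gaussian matrices}

Let $g_{ij}$, $1\le i,j\le n$, be independent standard complex Gaussian variables, so that $\bbE|g_{ij}|^2=1$. Put $G=n^{-1/2}(g_{ij})$, and let $G'$ be an independent copy of $G$. For $u,v\in{\rm U}(n)$, the matrix $uGv$ has the same law as $G$. Also $\bbE\,\tau_n(G^*G)=1$, where $\tau_n$ is the normalized trace.

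\begin{lemma}\label{lem:norm}
For every $n$, we have $\bbE\|G\|^2\le80$.
\end{lemma}

\begin{proof}
Take a $\frac14$-net $S$ in the unit sphere of $\bbC^n$ with $|S|\le9^{2n}$. Then $\|G\|\le2\max_{\xi,\eta\in S}|\langle G\xi,\eta\rangle|$. Each $\sqrt n\langle G\xi,\eta\rangle$ is a standard complex Gaussian $g$, and $\bbE\exp(|g|^2/2)=2$. By Jensen's inequality, $\exp(\frac n8\bbE\|G\|^2)\le2\cdot9^{4n}$.
\end{proof}

We recall the Hermite expansion \cite[Chapters 2--4]{Janson}, viewing $\Mn$ as a real vector space. A function $f$ that is square integrable for the law of $G$ is an orthogonal sum $\sum_{k\ge0}f_k$, where $f_k$ is a polynomial of degree at most $k$ orthogonal to all polynomials of degree less than $k$. One has $f_k(-x)=(-1)^kf_k(x)$ and Mehler's formula
\begin{equation}\label{eq:mehler}
   \bbE\,f_k\Bigl(\frac{x+G'}{\sqrt2}\Bigr)=2^{-k/2}f_k(x).
\end{equation}
These facts apply coordinatewise to vector-valued functions.

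\begin{lemma}\label{lem:test}
Let $f$ be a Borel map from $\Mn$ to a finite-dimensional complex Hilbert space, with $\bbE\|f(G)\|^2<\infty$ and $f(\lambda x)=\lambda f(x)$ for all $\lambda\in\bbC$. Put
\[
   a_{ij}=\bbE[\,\overline{g_{ij}}\,f(G)],
   \qquad L(x)=\sqrt n\sum_{i,j}x_{ij}a_{ij}.
\]
Then
\[
   \bbE\|f(G)-L(G)\|^2\le4\,\bbE\|f(G+G')-f(G)-f(G')\|^2 .
\]
\end{lemma}

\begin{proof}
Multiplication by $i$ preserves the law of $G$ and the degree of polynomials, so $f_k(ix)=if_k(x)$. It follows that $f_k=0$ for even $k$ and that $f_1$ is complex linear. As $L$ is the orthogonal projection of $f$ onto the complex linear maps, $f_1=L$. By homogeneity, \eqref{eq:mehler} and $\bbE f(G')=0$,
\[
   \bbE\bigl[f(G+G')-f(G)-f(G')\bigm|G\bigr]
   =\sum_{k\ge3}\bigl(2^{(1-k)/2}-1\bigr)f_k(G).
\]
Every coefficient on the right has modulus at least $\frac12$. Since $f-L=\sum_{k\ge3}f_k$ and conditional expectation contracts $L^2$, the lemma follows.
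\end{proof}

\section{Ulam stability for matrix algebras}\label{sec:matrix}

In this section, $(M,\tau)$ is any tracial von Neumann algebra and $\varphi\colon\Mn_{\le1}\to M_{\le1}$ is an $\eps$-unital $L^2$-$\eps$-$*$-homomorphism. The argument has three steps.

\emph{Step 1:} We replace $\varphi$ by a homogeneous Borel map $f$, which can be evaluated on $G$; see Lemma~\ref{lem:extend}.

\emph{Step 2:} We check the normalization $\bbE[f(G)^*f(G)]\approx1$; see Lemma~\ref{lem:normalization}.

\emph{Step 3:} We show that the linear part of $f(G)$ almost intertwines $\varphi$ with a multiple of the standard representation; see Proposition~\ref{prop:main}. Theorem B then follows from Lemma~\ref{lem:average}.

\begin{lemma}\label{lem:extend}
There is a Borel map $f$ from $\Mn$ to a finite-dimensional subspace of $M$ such that $f(x)\approx\varphi(x)$ for $\|x\|\le1$, and such that for all $x,y\in\Mn$ and $\lambda\in\bbC$ we have $f(\lambda x)=\lambda f(x)$, $\|f(x)\|\le\|x\|$, and
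\begin{align}
   \|f(x+y)-f(x)-f(y)\|_2&\le C\eps(\|x\|+\|y\|),\label{eq:add}\\
   \|f(xy)-f(x)f(y)\|_2&\le C\eps\|x\|\|y\|,\label{eq:mult}\\
   \|f(x^*)-f(x)^*\|_2&\le C\eps\|x\|.\label{eq:star}
\end{align}
\end{lemma}

\begin{proof}
By compactness, there is a Borel map $r$ of $\Mn_{\le1}$ to itself with finite range and $\|r(x)-x\|\le\eps$ for all $x$. Put $f(0)=0$ and
\[
   f(x)=\|x\|\int_{\mathbb T}\overline z\,
   \varphi\bigl(r(zx/\|x\|)\bigr)\,dz\qquad(x\ne0),
\]
where $dz$ is the Haar probability measure. This map is Borel and homogeneous, its range spans a finite-dimensional space, and $\|f(x)\|\le\|x\|$. By \eqref{eq:normcont} and almost homogeneity, $\|f(x)-\varphi(x)\|_2\le4\eps$ for $\|x\|\le1$. After rescaling, \eqref{eq:add}--\eqref{eq:star} follow from the corresponding properties of $\varphi$.
\end{proof}

The next proof uses a classical rearrangement trick for writing a matrix of trace zero as a commutator.

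\begin{lemma}\label{lem:normalization}
We have $\bbE[f(G)^*f(G)]\approx1$.
\end{lemma}

\begin{proof}
Fix a self-adjoint $h\in\Mn$. The eigenvalues of $h-\tau_n(h)1$ sum to zero. Order them so that each has sign opposite to the sum of its predecessors, whenever that sum is nonzero. All partial sums then have modulus at most $2\|h\|$. In a corresponding orthonormal eigenbasis, let $y$ be the diagonal matrix of partial sums and let $s$ be the cyclic shift. Then
\[
   h=\tau_n(h)1+y-sys^*,\qquad\|y\|\le2\|h\|.
\]
Conjugate this identity by a Haar distributed $U\in{\rm U}(n)$ and apply \eqref{eq:add} twice. The terms $f(UyU^*)$ and $f(Usys^*U^*)$ have the same mean, so
\[
   \bigl\|\bbE_Uf(UhU^*)-\tau_n(h)f(1)\bigr\|_2\le C\eps\|h\|.
\]
Now take $h=G^*G$, whose law is invariant under unitary conjugation, and average over $G$. With \eqref{eq:mult}, \eqref{eq:star} and Lemma~\ref{lem:norm}, this gives
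\[
   \bbE[f(G)^*f(G)]\approx\bbE f(G^*G)
   \approx\bbE[\tau_n(G^*G)]\,f(1)=f(1)\approx1.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:main}
Let $P={\rm M}_{n^2}(M)$, with $M=pPp$ as its upper left corner. There is a unital $*$-homomorphism $\pi\colon\Mn\to P$ such that
\[
   \pi(x)p\approx\varphi(x)\qquad(\|x\|\le1).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:test} to $f$, using the $2$-norm on the span of its range. This gives $a_{ij}\in M$ and a linear map $L$. By \eqref{eq:add} and Lemma~\ref{lem:norm},
\begin{equation}\label{eq:linear}
   f(G)\approx L(G)=\sum_{i,j}g_{ij}a_{ij}.
\end{equation}
Index the rows of $P$ by pairs $(i,j)$, and let $V\in Pp$ be the column $(a_{ij})$. Let $\sigma(x)=1\otimes x\in{\rm M}_{n^2}(\bbC)\subset P$, so that $\sigma(x)V$ has entry $\sum_jx_{kj}a_{ij}$ in row $(i,k)$.

Fix $u\in{\rm U}(n)$. Since $Gu$ has the same law as $G$, \eqref{eq:linear} and \eqref{eq:mult} give
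\[
   L(Gu)\approx f(Gu)\approx f(G)f(u)\approx L(G)f(u).
\]
The two ends are linear in the orthonormal variables $g_{ik}$, with coefficients $\sum_ju_{kj}a_{ij}$ and $a_{ik}f(u)$ respectively. By Parseval's identity,
\begin{equation}\label{eq:intertwine}
   \sigma(u)V\approx Vf(u).
\end{equation}

Next, $V^*V=\sum_{i,j}a_{ij}^*a_{ij}=\bbE[f(G)^*L(G)]$. By Cauchy--Schwarz, \eqref{eq:linear} and Lemma~\ref{lem:norm},
\[
   \bigl\|V^*V-\bbE[f(G)^*f(G)]\bigr\|_2
   \le\bbE\bigl[\|G\|\,\|L(G)-f(G)\|_2\bigr]\le C\eps.
\]
Thus $V^*V\approx p$ by Lemma~\ref{lem:normalization}. As $P$ is finite, we can write $V=w|V|$ with a unitary $w\in P$, and then
\[
   \|V-wp\|_2=\bigl\||V|-p\bigr\|_2\le\|V^*V-p\|_2\le C\eps.
\]
Put $\pi(x)=w^*\sigma(x)w$. Replacing $V$ by $wp$ in \eqref{eq:intertwine} gives $\pi(u)p\approx f(u)\approx\varphi(u)$ for every unitary $u$. By the singular value decomposition, every contraction $x\in\Mn$ is the mean of two unitaries $u$ and $v$. Hence $\pi(x)p\approx\frac12\varphi(u)+\frac12\varphi(v)\approx\varphi(x)$.
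\end{proof}

\begin{theorem}\label{thm:matrix}
There are a projection $q\in P={\rm M}_{n^2}(M)$ and a unital $*$-homomorphism $\theta\colon\Mn\to qPq$ such that
\[
   |\Tr(q)-1|\le C\eps^2,\qquad
   \sup_{\|x\|\le1}\|\varphi(x)-\theta(x)\|_2\le C\eps.
\]
\end{theorem}

\begin{proof}
Take $\pi$ from Proposition~\ref{prop:main}. For $u\in{\rm U}(n)$ we have $(1-p)\pi(u)p\approx(1-p)\varphi(u)=0$. Apply Lemma~\ref{lem:average} to $\pi({\rm U}(n))$ and put $\theta(x)=\pi(x)q$. Then $\theta(x)\approx\pi(x)p\approx\varphi(x)$ for $\|x\|\le1$.
\end{proof}

\section{Ulam stability for the hyperfinite \texorpdfstring{II$_1$}{II1}-factor}\label{sec:R}

Choose unital matrix subalgebras $A_1\subset A_2\subset\cdots$ of $\R$ whose union $A$ is $2$-norm dense, and denote the trace-preserving conditional expectation onto $A_k$ by $E_k$.

We use Stinespring's construction in its standard form for von Neumann algebra targets, see \cite{Paschke}. For a unital completely positive map $\psi\colon\R\to M$, not necessarily normal, it provides a semifinite amplification $P$ of $M$ and a unital $*$-homomorphism $\pi\colon\R\to P$ with $\psi(x)=p\pi(x)p$. Concretely, $P$ is the commutant of the right action of $M$ on the Stinespring space $\R\otimes_\psi L^2(M)$, and $p$ projects onto $1\otimes L^2(M)$.

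\begin{lemma}\label{lem:limit}
Let $(M,\tau)$ be tracial and let $\varphi\colon\R_{\le1}\to M_{\le1}$ be an $\eps$-unital $L^2$-$\eps$-$*$-homomorphism. There are a semifinite amplification $P$ of $M$ and a unital $*$-homomorphism $\pi\colon A\to P$ with $\pi(x)p\approx\varphi(x)$ for all $x\in A_{\le1}$.
\end{lemma}

\begin{proof}
Let $\pi_k$ be given by Proposition~\ref{prop:main} for the restriction of $\varphi$ to $(A_k)_{\le1}$. The maps $\psi_k\colon\R\to M$, $\psi_k(x)=p\pi_k(E_k(x))p$, are unital and completely positive. So is their pointwise ultraweak limit $\psi$ along a free ultrafilter $\omega$. Let $\pi$ be the dilation of $\psi$. For $x\in A_{\le1}$,
\[
   \|\pi(x)p-\varphi(x)\|_2^2
   =\tau(\psi(x^*x))-2\operatorname{Re}\tau\bigl(\varphi(x)^*\psi(x)\bigr)
   +\|\varphi(x)\|_2^2 .
\]
The same identity holds for $\pi_k$ and $\psi_k$ as soon as $x\in A_k$. Therefore
\[
   \|\pi(x)p-\varphi(x)\|_2
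   =\lim_{k\to\omega}\|\pi_k(x)p-\varphi(x)\|_2\le C\eps.\qedhere
\]
\end{proof}

We can now prove Theorem A, for arbitrary tracial targets.

\begin{theorem}\label{thm:R}
There is an absolute constant $C$ with the following property. For every tracial von Neumann algebra $M$ and every $\eps$-unital $L^2$-$\eps$-$*$-homomorphism $\varphi\colon\R_{\le1}\to M_{\le1}$, one can find
\begin{itemize}[leftmargin=2em]
\item a semifinite amplification $P$ of $M=pPp$, where $\Tr(p)=1$;
\item a projection $q\in P$ whose trace $t$ satisfies $|t-1|\le C\eps^2$;
\item a unital normal $*$-homomorphism $\Theta\colon\R\to qPq$
\end{itemize}
such that
\[
   \sup_{x\in\R_{\le1}}\|\varphi(x)-\Theta(x)\|_2\le C\eps.
\]
If $M$ is a {\rm II}$_1$-factor, we may take $t>0$, so that $qPq\cong M^t$.
\end{theorem}

\begin{proof}
Take $P$ and $\pi$ from Lemma~\ref{lem:limit}. Then $(1-p)\pi(u)p\approx0$ for all unitaries $u\in A$, and these span $A$. Lemma~\ref{lem:average} gives a projection $q\approx p$ that commutes with $\pi(A)$ and has trace $t$ with $|t-1|\le C\eps^2$. The formula $\Theta(x)=\pi(x)q$ defines a unital $*$-homomorphism $A\to qPq$, and
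\begin{equation}\label{eq:dense}
   \Theta(x)\approx\varphi(x)\qquad(x\in A_{\le1}).
\end{equation}
Each $A_k$ has a unique tracial state, so $\Tr\circ\,\Theta=t\tau_\R$ on $A$. Hence $\Theta$ extends to a normal $*$-homomorphism $\R\to qPq$ with $\|\Theta(x)\|_2=t^{1/2}\|x\|_2$.

It remains to extend \eqref{eq:dense} to an arbitrary $x\in\R_{\le1}$. Choose a nonzero projection $e\in A$ with $\|\Theta(e)\|_2\le\eps$. By \eqref{eq:dense}, $\varphi(e)\approx0$. Choose $k$ so large that the contractions $x'=E_k(x)$ and $y=(x-x')/2$ satisfy $\|y\|_2\le\eps\|e\|_2$. In particular, $\Theta(y)\approx0$. The spectral projection $r=1_{(\eps,1]}(|y|)$ satisfies
\[
   \|y-yr\|\le\eps,\qquad
   \tau_\R(r)\le\eps^{-2}\|y\|_2^2\le\tau_\R(e).
\]
Thus $r=v^*ev$ for a partial isometry $v\in\R$. By \eqref{eq:normcont} and almost multiplicativity,
\[
   \varphi(y)\approx\varphi(yv^*ev)
   \approx\varphi(yv^*)\varphi(e)\varphi(v)\approx0.
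\]
Since $x/2=x'/2+y$, we conclude that
\[
   \varphi(x)\approx\varphi(x')+2\varphi(y)
   \approx\Theta(x')+2\Theta(y)=\Theta(x).
\]
None of the constants depends on $e$ or $k$, so the estimate is uniform in $x$.

Finally, $t=0$ is possible only if $C\eps^2\ge1$. If this happens and $M$ is a II$_1$-factor, take $q=p$ and any unital embedding $\R\to M$ instead, and enlarge $C$.
\end{proof}

\begin{remark}
The order $\eps$ of the distance cannot be improved. For $\eps\le\frac12$, the map $\varphi(x)=(1-\eps)x$ on $\R_{\le1}$ satisfies Definition~\ref{def:approx}. Every projection $q$ of finite trace in an amplification has $\Tr(pq)\le\min\{1,\Tr(q)\}$, and so
\[
   \|\varphi(1)-q\|_2^2=(1-\eps)^2-2(1-\eps)\Tr(pq)+\Tr(q)\ge\eps^2 .
\]
\end{remark}

\section{The hyperfinite \texorpdfstring{II$_1$}{II1}-factor is isolated}\label{sec:isolated}

The following consequence is \cite[Theorem 5.5]{AT}. We derive it by applying Lemma~\ref{lem:average} in the basic construction, which is the method of \cite{Christensen}.

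\begin{theorem}\label{thm:isolated}
The following holds for all sufficiently small $\eps$. Let $M$ be a {\rm II}$_1$-factor, and suppose that some $\eps$-unital $L^2$-$\eps$-$*$-homomorphism $\varphi\colon\R_{\le1}\to M_{\le1}$ has $\eps$-dense range for the $2$-norm. Then $M\cong\R$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:R}, with $\eps$ so small that $t\ge\frac12$. Put $N=qPq$ and $Q=\Theta(\R)$. We have $q=\Theta(1)\approx p$. Hence for each unitary $u\in N$ there is $x\in\R_{\le1}$ with
\[
   u\approx pup\approx\varphi(x)\approx\Theta(x).
\]
It follows that $\|u-E_Q(u)\|_2\le C\eps$ for the normalized trace of $N$. The basic construction $\langle N,e_Q\rangle$ is a semifinite amplification of $Q$, with $e_Q$ in the role of $p$, and
\[
   \|(1-e_Q)ue_Q\|_2=\|u-E_Q(u)\|_2 .
\]
For small $\eps$, Lemma~\ref{lem:average} gives a nonzero projection $r\in N'\cap\langle N,e_Q\rangle$ of finite trace. Thus $N$ embeds in $r\langle N,e_Q\rangle r\cong\R^{\Tr(r)}\cong\R$. By Connes \cite{Connes}, every II$_1$-subfactor of $\R$ is isomorphic to $\R$. So $N\cong\R$ and $M\cong N^{1/t}\cong\R$.
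\end{proof}

\section{Open problems}\label{sec:open}

Proposition~\ref{prop:main} rests on a Gaussian element whose law is invariant under all unitaries. This confines the construction to finite-dimensional algebras and their limits, and it does not address the following question from \cite{AT}.

\begin{openproblem}
Is there an Ulam stable II$_1$-factor that is not injective? In particular, is $L(\mathbb F_2)$ Ulam stable?
\end{openproblem}

\end{document}
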